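\documentclass[a4paper,10pt]{article}
\usepackage[hmargin=30mm,vmargin=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\site}{\operatorname{site}}

\begin{document}
\title{\Large\bf Cyclic triangulations of Seifert fibred spaces and the Euler number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{\centering Abstract}

{\em
Let $M$ be a closed orientable irreducible $3$-manifold with a circle action without fixed points, and let $e$ be its Euler number. We show that if $|e|<1/2$, then for all large $n$ co-prime to the multiplicities of the fibres, the subgroup $\Z_n$ of the circle acts transitively on the vertices of an $n$-vertex combinatorial triangulation of $M$. There is no condition on the genus of the base or on the number of exceptional fibres. In particular, all lens spaces and all Seifert fibred homology spheres have triangulations with transitive cyclic symmetry.

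Unless $M$ is a lens space, the condition $|e|<1/2$ is also necessary, and our triangulations have asymptotically the least possible number of edges. As a consequence, infinitely many Seifert fibred spaces have no triangulation with transitive cyclic symmetry at all.
}

\medskip\noindent
\textbf{MSC 2020:} {\bf 57Q15}; 57K30; 57M60; 05E18

\medskip\noindent
\textbf{Keywords:} combinatorial $3$-manifold, Seifert fibred space, transitive cyclic symmetry, difference cycle, Euler number, one-vertex triangulation

\section{Introduction}

A triangulation with a large symmetry group can be stored, checked and analysed by looking at a small part of it. The simplest instance is a {\em cyclic triangulation}: a combinatorial manifold with vertex set $\Z_n$ which is invariant under $v\mapsto v+1$. Such a symmetry restricts the topology, and it is natural to ask which $3$-manifolds can be presented in this way.

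The obvious candidates are Seifert fibred spaces whose fibres are the orbits of a circle action, since every cyclic group acts on them. Triangulations invariant under these actions are easy to find. The difficulty is to make do with a single orbit of vertices while keeping the complex simplicial. Previous results have overcome it for particular families.

\begin{itemize}
\item K\"uhnel and Lassmann \cite{KL} classified small neighbourly examples and found an infinite family of cyclic triangulations of the $3$-dimensional Klein bottle.
\item Spreer \cite{Sp} classified the cyclic triangulations of $3$-manifolds with at most $22$ vertices, which fall into $67$ topological types. He gave a criterion for such a triangulation to extend to an infinite family, and constructed a one-parameter family of distinct lens spaces.
\item Burton and Spreer \cite{BS} proved a second expansion criterion and used it to find cyclic triangulations $\operatorname{M}(p,q,r)$ of a three-parameter family of Seifert fibred spaces. This family contains the Brieskorn spheres $\Sigma(p,q,r)$, and each of its members has at most three types of exceptional fibres. They left open how large a part of all Seifert fibred spaces can be reached by constructions of this kind.
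\end{itemize}

Both expansion criteria need a cyclic triangulation to start from. Our first result produces infinite families from topological data alone (see Section~\ref{sec:labels} for difference cycles).

\begin{theorem}\label{thm:covers}
Let $N$ be a closed orientable irreducible $3$-manifold and let $\psi:\pi_1(N)\to\Z$ be onto. Then there are finitely many triples $(a_i,b_i,c_i)$ of positive integers such that, for all sufficiently large $n$, the difference cycles $(a_i:b_i:c_i:n-a_i-b_i-c_i)$ form a cyclic triangulation of the $n$-fold cyclic cover of $N$ defined by $\psi$.
\end{theorem}

For hyperbolic $N$ this gives infinitely many distinct hyperbolic manifolds with cyclic triangulations. A relative version of the theorem leads to our main result, which decides exactly when the rotation of the fibres of a Seifert fibred space can be realised by a cyclic triangulation. Throughout, $3$-manifolds are connected and $\Sph^3$ counts as a lens space.

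\begin{theorem}\label{thm:main}
Let $M\not\cong\Sph^2\times\Sph^1$ be a closed orientable $3$-manifold with an effective circle action without fixed points. Let $\alpha_1,\dots,\alpha_r$ be the multiplicities of its exceptional fibres and $e$ its Euler number. Call an $n$-vertex cyclic triangulation of $M$ {\em rotational} if its cyclic symmetry is the action of the subgroup $\Z_n$ of the circle.
\begin{enumerate}[(i)]
\item If $|e|<1/2$, then $M$ has a rotational triangulation with $n$ vertices for every sufficiently large $n$ co-prime to $\alpha_1\cdots\alpha_r$. These triangulations can be chosen to have at most $(|e|+o(1))\,n^2$ edges.
\item If $M$ is not a lens space, then every rotational triangulation of $M$ with $n$ vertices has at least $|e|\,n^2$ edges.
\end{enumerate}
In particular, if $M$ is not a lens space, it has a rotational triangulation if and only if $|e|<1/2$.
\end{theorem}

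\begin{corollary}\label{cor:lens}
Every lens space and every Seifert fibred homology sphere $\Sigma(\alpha_1,\dots,\alpha_r)$ has an $n$-vertex cyclic triangulation for all sufficiently large primes $n$.
\end{corollary}

If the base orbifold has no rotational symmetry, the obstruction applies to all cyclic triangulations.

\begin{corollary}\label{cor:iff}
Let $M$ be an orientable Seifert fibred space over $\Sph^2$ with infinite fundamental group and at least three exceptional fibres, whose multiplicities are pairwise distinct. Then $M$ has a cyclic triangulation if and only if $|e|<1/2$.
\end{corollary}

For example, the space with invariants $(2,1),(3,1),(7,1)$ has $|e|=41/42$. Every cyclic group acts on it, and yet it has no cyclic triangulation.

\medskip
The space $\operatorname{M}(p,q,r)$ of \cite{BS} has $|e|=a^2b^2/(pqr)$, where $a=\gcd(p,r)$ and $b=\gcd(q,r)$. It thus satisfies the hypothesis of Theorem~\ref{thm:main}(i) unless $pqr\le 2a^2b^2$. We make no attempt to keep $n$ small, and our triangulations are much larger than the ones in \cite{BS}.

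Our constructions take place in the quotient by the cyclic group, where we need a one-vertex triangulation whose edges are told apart by a single cohomology class. Triangulations with pairwise non-homotopic edges were studied by Hodgson, Rubinstein, Segerman and Tillmann \cite{HRST}. Our way of merging vertices along chains of tetrahedra is a variant of Walkup's use of simple $3$-trees \cite{Wa} and of the snakes of Kalelkar, Schleimer and Segerman \cite{KSS}. We also use layered triangulations \cite{FH,JR} and the Cayley trick \cite{HRS}. The lower bound rests on a complexity estimate of Jaco, Rubinstein, Spreer and Tillmann \cite{JRST}, which we apply after passing to a circle bundle, as Lackenby and Purcell do in \cite{LP}.

We leave open the corresponding classification for symmetries which act non-trivially on the base, and for fibrations with non-orientable base.

\section{Preliminaries}

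\subsection{Circle actions and Seifert invariants}\label{sec:sfs}

We refer to \cite{JN,Sc} for the following facts. Let $M$ be as in Theorem~\ref{thm:main}, and oriented. Then $M$ is irreducible and Seifert fibred over an oriented surface of some genus $g$. Remove neighbourhoods of finitely many fibres, including the exceptional ones, and choose a section over the rest of the base. If $h$ is the fibre and $\mu_1,\dots,\mu_r$ are the boundary curves of the section, then $M$ is recovered by Dehn filling along curves $\alpha_i\mu_i+\beta_ih$. The pairs $(\alpha_i,\beta_i)$, where we allow $\alpha_i=1$, are the {\em Seifert invariants}, and $e=-\sum\beta_i/\alpha_i$. Changing the section adds integers with sum zero to the numbers $\beta_i/\alpha_i$.

If $n$ is co-prime to all $\alpha_i$, then $\Z_n$ acts freely and $M/\Z_n$ has invariants $(\alpha_i,n\beta_i)$. The covering $M\to M/\Z_n$ is defined by the homomorphism $\varphi:\pi_1(M/\Z_n)\to\Z_n$ which is $1$ on the fibre and $0$ on the section.

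\subsection{Labelled triangulations and difference cycles}\label{sec:labels}

For positive integers with $a+b+c+d=n$, the {\em difference cycle} $(a:b:c:d)$ is the $\Z_n$-orbit of the tetrahedron $\langle 0,a,a+b,a+b+c\rangle$.

Cyclic triangulations are always simplicial complexes. Other triangulations may have loops, parallel edges and further identifications of faces, unless we call them simplicial. A {\em labelling} is a $1$-cocycle $\omega$. Each edge gives two {\em oriented edges}, whose labels are negatives of each other. For a function $f$ on the vertices, $\omega_f$ denotes the cohomologous labelling which gives an edge $a$ from $x$ to $y$ the label $\omega(a)+f(y)-f(x)$.

\begin{lemma}\label{lem:simplicial}
Let $N$ be a closed orientable irreducible $3$-manifold with a one-vertex triangulation, and let $\varphi:\pi_1(N)\to\Z_n$ be onto. If $\varphi$ takes pairwise distinct values on the oriented edges, then the lift of the triangulation to the cover defined by $\varphi$ is a cyclic triangulation.
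\end{lemma}

\begin{proof}
The deck group acts freely and transitively on the vertices, so we only have to show that the lift is simplicial. No label equals its own negative, and in particular none is zero. Hence the lifted $1$-skeleton is a simple graph. Since $N$ has one more edge than it has tetrahedra, this graph has degree $d\ge4$. A connected vertex-transitive graph of degree $d$ cannot be disconnected by deleting fewer than $\frac23(d+1)$ vertices \cite[Theorem 3.4.2]{GR}, so three vertices never disconnect it.

Suppose that two triangles have the same vertices. Then they form an embedded sphere, which separates because $\pi_2(N)=0$. Each side contains a tetrahedron, and thus a vertex not on the sphere. This is a contradiction. Two tetrahedra with the same vertices would therefore share all their triangles and make up the whole cover, contrary to $d\ge4$.
\end{proof}

\subsection{Tubes}

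\begin{definition}[Tube]
Consider a sequence of pairwise distinct tetrahedra of a triangulation, each sharing a specified triangle with the next. Gluing them along these triangles only gives a stacked ball $U$. The sequence is a {\em tube} if the first and the last specified triangle are disjoint in $U$. Its {\em ends} are the vertex $x$ of the first tetrahedron opposite the first triangle, and the vertex $y$ of the last tetrahedron opposite the last triangle. The vertices of $U$ other than $x$, $y$ and those of these two triangles are {\em intermediate}. An {\em axis} is a properly embedded unknotted arc in $U$ from $x$ to $y$.
\end{definition}

\begin{lemma}\label{lem:tube}
Suppose that the axes of some tubes without common tetrahedra form a tree $\Gamma$ in a triangulated $3$-manifold $W$. Then $W/\Gamma$ has a triangulation which is unchanged outside the tubes and has no new vertices. Its edges are the old edges together with, for each tube, a new edge through $U$ from $x$ to each intermediate vertex.
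\end{lemma}

\begin{proof}
Removing the open stars of $x$ and $y$ from $\partial U$ leaves an annulus. Compare the cone over this annulus with the quotient of $U$ by its axis. After deleting the apex and the image of the axis respectively, both are homeomorphic to $(\partial U\setminus\{x,y\})\times[0,1)$. Passing to one-point compactifications, they are homeomorphic relative to their boundary. So we may replace each $U$ by the cone. All edges of $U$ lie in $\partial U$ and are kept, and the remaining edges of the cone are the ones listed.
\end{proof}

Collapsing a piecewise linear tree in a closed $3$-manifold does not change its topological type. A labelling which vanishes on the axes descends to the quotient.

\subsection{Products of a torus with an interval}

We call a triangulation of a flat torus {\em convex} if it comes with a dual cell decomposition whose cells lift to convex polygons in the plane. Every simplicial triangulation of the torus can be made convex. Indeed, it is the contact pattern of a circle packing on a flat torus \cite{St}, and the common tangents at the contact points bound the required polygons. Linear maps preserve convexity, so the flat structure may be prescribed. The next lemma is a form of the Cayley trick.

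\begin{lemma}\label{lem:overlay}
Let $P$ and $P'$ be convex triangulations of a flat torus $\mathbb{T}^2$ whose dual graphs are in general position. Then $\mathbb{T}^2\times[0,1]$ has a triangulation with boundary $P\sqcup P'$ and no further vertices such that, in the universal cover, a set of vertices spans a face if and only if their dual cells have a common point.
\end{lemma}

\begin{proof}
Multiply the cells dual to $P$ by $[0,\frac12]$ and those dual to $P'$ by $[\frac12,1]$. In the universal cover, any $j$ of these prisms meet in a convex polytope of dimension $4-j$ or not at all. Take the dual of this simple cell decomposition.
\end{proof}

\section{Proof of Theorem \ref{thm:covers}}

We prove a relative version, which is needed in Section~\ref{sec:family}.

\begin{definition}[Piece]
A {\em piece} consists of a compact orientable $3$-manifold $W$, a triangulation $S$ of its possibly empty boundary with vertex set $Z$, and a class $\omega\in H^1(W,Z;\Q)$. The class assigns labels to closed curves and to paths with ends in $Z$. We require that each triangle of $S$ has three distinct edges, that each loop of $S$ has a non-zero label, and that some closed curve in $W$ has a non-zero label.
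\end{definition}

\begin{proposition}\label{prop:piece}
Let $(W,S,\omega)$ be a piece and $B>0$. Then there are a tree $\Gamma\subset W$ with $\Gamma\cap\partial W=Z$, a function $f:Z\to\Q$ such that $\omega_f$ vanishes on the paths in $\Gamma$ between points of $Z$, and a one-vertex triangulation of $W/\Gamma$ extending $S$, with the following properties.
\begin{enumerate}[(a)]
\item The labels which $\omega_f$ induces on the oriented interior edges are pairwise distinct.
\item The number $0$ and the numbers $f(z')-f(z)$, for ordered pairs of distinct $z,z'\in Z$, are at distance greater than $B$ from each other and from the labels in (a).
\item If $\omega$ takes a non-zero integer value on some closed curve, and any two points of $Z$ are joined by a path on which $\omega$ is an integer, then $f$ has integer values.
\end{enumerate}
\end{proposition}

The proof has four steps.
\begin{enumerate}
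\item We cut $W$ open to a solid torus (Section~\ref{sec:cut}).
\item We refill this solid torus with layers whose labels grow like the Fibonacci numbers (Section~\ref{sec:refill}).
\item We join all vertices by a tree of tubes ending in widely separated layers (Section~\ref{sec:tree}).
\item We show that collapsing this tree separates all labels (Section~\ref{sec:separate}).
\end{enumerate}

\subsection{Cutting a piece open}\label{sec:cut}

Choose an embedded closed curve $\gamma$ in the interior of $W$ with $\omega(\gamma)>0$, and join it to the points of $Z$ by disjoint arcs. A regular neighbourhood $V_0$ of this graph is a solid torus with $Z\subset\partial V_0$. In the situation of (c), choose $\gamma$ and the homotopy classes of the arcs so that $\gamma$ and all paths in $V_0$ between points of $Z$ have integer labels.

Take a simplicial triangulation of $W$ which contains $V_0$ as a subcomplex, subdivides $S$, and has no edge joining two points of $Z$. We restore the boundary $S$ by attaching a collar which is pinched at $Z$. That is, for each edge of $S$ we attach a disc between the edge and its subdivided copy. For each triangle of $S$ we attach a ball bounded by the triangle, its subdivided copy and three such discs. Each disc and each ball is coned from a new vertex. This gives a triangulation $\mathcal T_0$ of $W$, on which we represent $\omega$ by a labelling. It has the following property.
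\begin{quote}
$(*)$\quad No interior edge is a loop or has both ends in $Z$. Two oriented interior edges with the same initial vertex and the same terminal vertex have different labels.
\end{quote}
Indeed, parallel interior edges only occur between a cone vertex and a point of $Z$, and their labels differ by the label of a loop of $S$.

Now start from $V_0$ and attach the other tetrahedra of $\mathcal T_0$ one at a time, each along just one of its triangles. The result is an abstract solid torus $V$, from which $W$ is obtained by gluing some boundary triangles in pairs. Its boundary $P$ arises from $\partial V_0$ by stellar subdivisions of triangles, so it is simplicial. We discard the triangulation of the interior of $V$. Let $Y\supseteq Z$ be the set of remaining vertices of $W$, that is, the images of the vertices of $P$.

\subsection{Refilling the solid torus}\label{sec:refill}

Let $\tau=(1+\sqrt5)/2$. We identify the lattice point $(a,b)\in\Z^2\subset\R^2$ with $a+b\tau\in\Z[\tau]$ and write $\lambda:\R^2\to\R$ for the second coordinate. Then $\lambda(\tau^i)=F_i$ is the $i$-th Fibonacci number. For an integer $k\ge3$ to be chosen, let $G_i$ be the triangulation of $\R^2/k\Z^2$ with vertex set $X=\Z[\tau]/k\Z[\tau]$ and triangles
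$$u+\tau^i\{0,1,\tau\},\qquad u+\tau^i\{1,\tau,\tau^2\},\qquad u\in X .$$
Its edge vectors are $\pm\tau^{i-1},\pm\tau^i,\pm\tau^{i+1}$. The tetrahedra
$$\Delta_i(u)=u+\tau^i\{0,1,\tau,\tau^2\},\qquad u\in X,$$
form {\em layer $i$}. They flip the edges with vector $\tau^{i-1}$ and thereby lead from $G_i$ to $G_{i+1}$. The triangulation $G_i$ is convex, with the barycentres of its triangles as dual vertices. The hexagon dual to $u$ has diameter $O(F_i)$, and on it
\begin{equation}\label{eq:hexagon}
\lambda\ \ge\ \lambda(u)-F_{i+2}/3 .
\end{equation}

Realise $P$ as a convex triangulation of $\R^2/\Z^2$ such that the meridian of $V$ is $(1,0)$ and $(0,1)$ is homotopic to $\gamma$ in $V$. Dilate it by $k$. Since $B$ is arbitrary and $k$ will not depend on it, we may rescale $\omega$ for the time being so that $\omega(\gamma)=k$. A {\em cell} will mean a lift to the plane of a dual cell of $P$. The lifted labelling of $P$ is given by the differences of a function $\eta$ on the cells, and $\eta(\Pi+w)=\eta(\Pi)+\lambda(w)$ for $w\in k\Z^2$.

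For each $y\in Y$ pick a cell lying over $y$; if $y\in Z$, pick one which belongs to the copy of $y$ in $\partial V_0$. Consider all cells over $y$ with the same value of $\eta$ as this one. Up to translation along the meridian there are finitely many. Let $\Pi_y$ be one of them on which the maximum of $\lambda$ is largest, and call this maximum $\lambda_y$.

\begin{lemma}\label{lem:choice}
There are integers $s\ge4$ and $k\ge3$ with $19\nmid k$, and lattice points $b_y$ for $y\in Y$, such that:
\begin{enumerate}[(i)]
\item two distinct cells which meet the same hexagon of $G_s$ are adjacent;
\item the barycentre of $b_y+\tau^s\{0,1,\tau\}$ lies in the interior of $\Pi_y$, and $\lambda_y+F_{s+2}/3<\lambda(b_y)+F_{s+2}$;
\item $b_{y'}-b_y\not\equiv0,1,2,\tau \pmod k$ whenever $y\ne y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $k\in\{CF_s,CF_s+1\}$ not divisible by $19$. Disjoint cells are at distance at least a constant times $k$, so (i) holds for all $s$ if the integer $C$ is large. Fix $C$ and let $s$ grow. The barycentre in (ii) is $b_y+\tau^{s+2}/3$, and we need it to lie in the part of $\Pi_y$ where $\lambda>\lambda_y-F_{s+2}/3$. This part contains the $k$-fold dilate of a fixed open set. Hence the number of admissible classes of $b_y$ modulo $k$ tends to infinity, and (iii) can be satisfied greedily.
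\end{proof}

We fix these data, and translate $P$ slightly to put it in general position with $G_s$. For a large integer $T$ we triangulate $V$, from the boundary inwards, by the following five parts.

\begin{itemize}
\item The {\em collar} between $P$ and $G_s$ given by Lemma~\ref{lem:overlay}.
\item The layers $s,\dots,T-1$, which lead to $G_T$.
\item A {\em bridge} from $G_T$ to a copy $G_T'$ on a new vertex set $X'$. Put $a=\tau^T$ and $b=\tau^{T+1}$, and place $u'\in X'$ above the centre of the parallelogram $u+\{0,a,b,a+b\}$. The bridge consists of the translates of
\begin{gather*}
\langle0',0,a,b\rangle,\quad\langle0',a,b,a+b\rangle,\quad\langle0',a',a,a+b\rangle,\quad\langle0',b',b,a+b\rangle,\\
\langle0',a',b',a+b\rangle,\quad\langle a',b',(a+b)',a+b\rangle .
\end{gather*}
This is the usual decomposition of a slab into square pyramids and tetrahedra, with each pyramid cut in two.
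\item Copies on $X'$ of the layers $T-1,\dots,1$, which lead back to $G_1'$.
\item A {\em core}. Span each row $\{(i,j)':i\in\Z_k\}$ of $G'_1$ by a disc, triangulated as a fan from $(0,j)'$. Between the discs $j$ and $j+1$ lies a ball with simplicial boundary, which we cone from $(0,j)'$.
\end{itemize}
These parts form a solid torus with boundary $P$ and the same meridian as $V$. We obtain a triangulation $\mathcal T_1$ of $W$ with vertex set $Y\cup X\cup X'$. Give a lifted vertex of $X\cup X'$ the height $\lambda$, and a lifted vertex of $P$ the height $\eta$. Differences of heights extend the labelling of $P$ to $V$, and the resulting labelling of $\mathcal T_1$ again represents $\omega$.

\subsection{A spanning tree of tubes}\label{sec:tree}

Put $c=2+\tau^{-4}=7-3\tau$. The {\em tail} at $(u,t)$ is the sequence
\begin{align*}
\Delta_{t-1}(u+\tau^t)&=u+\tau^t\{1,\ \tau,\ \tau^2,\ 2\},\\
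\Delta_{t-2}(u+\tau^{t+1})&=u+\tau^t\{\tau,\ \tau^2,\ 2,\ 2+\tau^{-3}\},\\
\Delta_{t-3}(u+2\tau^t)&=u+\tau^t\{\tau^2,\ 2,\ 2+\tau^{-3},\ 2+\tau^{-2}\},\\
\Delta_{t-4}(u+2\tau^t)&=u+\tau^t\{2,\ 2+\tau^{-3},\ 2+\tau^{-2},\ c\}.
\end{align*}
It is entered through the triangle $u+\tau^t\{1,\tau,\tau^2\}$ and ends at $u+c\tau^t$.

List the vertices other than $0\in X$ as $x_1,\dots,x_m$, beginning with those of $Y$ and ending with $x_m=0'$. Let $L$ be a large multiple of the order of the unit $\tau$ modulo $k$. We give $x_j$ a level $t_j\in\{jL,jL+1\}$. For $x_j\in Y\cup\{0'\}$ take $t_j=jL$, and set $T=t_m$. Since $c$ has norm $19$, the elements $c$ and $c\tau$ form a basis of $X\cong\Z_k^2$. So we can choose the other levels such that the steps $x_j\mapsto x_j+c\tau^{t_j}$ form spanning trees of $X$ and $X'$, directed towards $0$ and $0'$.

Writing $t=t_j$, the tube of $x_j$ is defined as follows.
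\begin{itemize}
\item For $x_j=y\in Y$ it consists of the collar tetrahedron which joins $\Pi_y$ to $b_y+\tau^s\{0,1,\tau\}$, the column $\Delta_s(b_y),\dots,\Delta_t(b_y)$, and the tail at $(b_y,t)$.
\item For $x_j=u\in X\setminus\{0\}$ it consists of $\Delta_t(u)$ and the tail at $(u,t)$. The same rule applies in $X'\setminus\{0'\}$.
\item For $x_j=0'$ it consists of the bridge tetrahedron $\langle0',a,b,a+b\rangle$ and the tail at $(0,T)$ in the layers on $X$.
\end{itemize}
No tetrahedron is used twice. Indeed, the levels are far apart and those of $Y$ come first, so only a column could meet another column or the tail of a vertex $y\in Y$. The tetrahedra of that tail are based at $b_y+1$, $b_y+\tau$ and $b_y+2$ modulo $k$, and Lemma~\ref{lem:choice}(iii) excludes both possibilities.

Call the other end of the tube of $x_j$ the {\em parent} of $x_j$. The axes form a tree $\Gamma$ which contains all vertices, and in which the vertices of $Y$ are leaves. By Lemma~\ref{lem:tube} we obtain a one-vertex triangulation of $W/\Gamma$. Its only new edges run from $y\in Y$ to the vertices $b_y+\tau^i$ with $s+2\le i\le t+2$, where $t$ is the level of $y$. Let $\mathcal G$ be the labelled graph in $W$ formed by these edges and those of $\mathcal T_1$.

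From now on, $O(1)$ and $o(1)$ refer to $L\to\infty$. Note that $m$ does not depend on $L$. The axis from $x_j$ to its parent has label
\begin{equation}\label{eq:sigma}
\sigma_j=\lambda(c\tau^{t_j})+O(1)=c\,\tau^{t_j}/\sqrt5+O(1).
\end{equation}

\begin{lemma}\label{lem:graph}
The graph $\mathcal G$ satisfies $(*)$, and each of its labels has the form $\pm F_i+O(1)$ with $i\ge0$.
\end{lemma}

\begin{proof}
Edges with both ends in $Y$ come from $\mathcal T_0$. The edges within $X$ leaving a given vertex have vectors $\pm\tau^i$ with $i\ge3$. They are not loops, as $\tau$ is a unit, and their labels $\pm F_i$ are distinct. The same holds in $X'$, where in addition we have the edges of the core. These form a simple graph and have labels $0,\pm1$, whereas $F_3=2$. The bridge edges leaving $u'$ have the distinct labels $0,F_T,F_{T+1},F_{T+2}$.

It remains to consider edges from $y\in Y$ to $u\in X$. The labels of collar edges do not depend on $L$. If two collar edges join $y$ to $u$, then by Lemma~\ref{lem:choice}(i) their labels differ by the label of a loop of $\mathcal T_0$, which is non-zero. The new edges have the pairwise distinct labels $\lambda(b_y)+F_i-\eta(\Pi_y)$. Suppose that a collar edge has the same ends and the same label as a new edge. Lift it so that it ends at $b_y+\tau^i$. Then it starts at a cell over $y$ of height $\eta(\Pi_y)$, and this cell meets the hexagon of $b_y+\tau^i$. By (\ref{eq:hexagon}) and the choice of $\Pi_y$,
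$$\lambda(b_y)+F_i-F_{s+2}/3\ \le\ \lambda_y .$$
Since $i\ge s+2$, this contradicts Lemma~\ref{lem:choice}(ii).
\end{proof}

\subsection{The labels after collapsing the tree}\label{sec:separate}

\begin{lemma}\label{lem:golden}
Let $\Lambda$ be the set of real numbers $\pm\tau^i\pm\tau^j$ with $i,j\in\Z$. Neither $c$ nor $2c$ is an accumulation point of $\Lambda$. Moreover $c\notin\Lambda$, and the only expression of this form for $2c$ is $\tau^3+\tau^{-6}$.
\end{lemma}

\begin{proof}
Since $\tau^{i+1}=\tau^i+\tau^{i-1}$, an expression whose value lies strictly between $\tau^i$ and $\tau^{i+1}$ is $\tau^{i-1}+\tau^{i-1}$, or else it is $\tau^i+\tau^j$ or $\tau^{i+1}-\tau^j$ with $j\le i-2$. These values accumulate only at the ends of the interval.

We have $\tau<c=2.145\ldots<\tau^2$ and $c\neq2$. Neither $c-\tau=0.527\ldots$ nor $\tau^2-c=0.472\ldots$ is a power of $\tau$. Likewise $\tau^3<2c<\tau^4$ and $2c\ne2\tau^2$. The number $\tau^4-2c=2.562\ldots$ is not a power of $\tau$, while $2c-\tau^3=13-8\tau=\tau^{-6}$.
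\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:piece}]
Choose $f$ on the vertices of $\mathcal T_1$ so that $\omega_f$ vanishes on all axes. An {\em arrow} is an oriented interior edge of $\mathcal G$, an ordered pair of distinct points of $Z$, or the pair $(0,0)$ at the root of $\Gamma$. Pairs are given the label $\omega=0$. For an arrow $a$, let $\varepsilon(a)\in\{0,\pm1\}^m$ record the axes traversed by the path in $\Gamma$ from its initial to its terminal vertex. Then
$$\omega_f(a)=\omega(a)-\sum_j\varepsilon_j(a)\,\sigma_j .$$
If two distinct arrows have the same vector $\varepsilon$, then by Lemma~\ref{lem:graph} they are parallel interior edges and their labels differ. Hence (a) and (b) follow once we show that, for large $L$,
$$\varepsilon(a)\ne\varepsilon(a')\quad\Longrightarrow\quad|\omega_f(a)-\omega_f(a')|>B .$$

Suppose that this fails for arbitrarily large $L$, and put $\delta=\varepsilon(a)-\varepsilon(a')$. Then
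\begin{equation}\label{eq:clash}
\omega(a)-\omega(a')=\sum_i\delta_i\sigma_i+O(1).
\end{equation}
Let $j$ be the largest index with $\delta_j\ne0$ and put $t=t_j$. We may assume that $\delta_j\in\{1,2\}$. Divide (\ref{eq:clash}) by $\tau^t/\sqrt5$. By Lemma~\ref{lem:graph} the left hand side is then within $o(1)$ of an element of $\Lambda$, and by (\ref{eq:sigma}) the right hand side is $\delta_jc+o(1)$. Lemma~\ref{lem:golden} shows that $\delta_j=2$, and that $\omega(a)$ and $-\omega(a')$ equal $F_{t+3}+O(1)$ and $F_{t-6}+O(1)$ in some order.

Since $F_{t+3}+F_{t-6}=\lambda(2c\tau^t)$, Equation~(\ref{eq:clash}) now reads $\sum_{i<j}\delta_i\sigma_i=O(1)$. As $\sigma_1$ and all ratios $\sigma_{i+1}/\sigma_i$ tend to infinity, $\delta_i=0$ for $i<j$. Thus the $1$-chain $\delta$ is twice the axis of $x_j$. Taking boundaries, we see that both $a$ and the reverse of $a'$ run from $x_j$ to its parent. So some edge from $x_j$ to its parent has label $F_{t+3}+O(1)$.

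If $x_j\in Y\cup\{0'\}$, all such edges have label at most $F_{t+2}+O(1)$, a contradiction. Otherwise the edge has vector $\tau^{t+3}$, so that $\tau^3\equiv c\pmod k$. This is impossible, because $\tau^3-c=5\tau-6$.

Finally, undo the rescaling. The path in $\Gamma$ between $z,z'\in Z$ runs inside $V$ between the vertices of $P$ dual to $\Pi_z$ and $\Pi_{z'}$. These are joined to the copies of $z$ and $z'$ in $V_0$ by paths in $P$ with label zero. So the label of our path differs from that of a path in $V_0$ by a multiple of $\omega(\gamma)$. In the situation of (c) it is therefore an integer, and (c) follows after adding a constant to $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
Proposition~\ref{prop:piece} with $W=N$ and $\omega=\psi$ gives a one-vertex triangulation of $N$ whose oriented edges have distinct integer labels. These remain distinct modulo any large $n$, so Lemma~\ref{lem:simplicial} applies. Each tetrahedron lifts to the infinite cyclic cover with four distinct integers as vertices. Their consecutive differences are the numbers $a_i,b_i,c_i$.
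\end{proof}

\section{A family of combinatorial Seifert fibred spaces}\label{sec:family}

In this section we prove Theorem~\ref{thm:main}(i) by triangulating $N=M/\Z_n$ as required in Lemma~\ref{lem:simplicial}. We orient $M$ so that $0\le e<1/2$.

The manifold $N$ consists of a part which does not grow with $n$, and a solid torus which is twisted about $en$ times along the fibre. The layered triangulation of this solid torus, which is the quotient of the part $A(l,n)$ of the cyclic polytope in \cite{BS}, uses all labels from $1$ to about $en$. This would leave no room for the labels coming from Proposition~\ref{prop:piece}. We therefore cut gaps into this interval, and move its initial segment into the unused range between $en$ and $n/2$.

\subsection{The quotient manifold}\label{sec:quotient}

Let $Q$ be a positive power of $\alpha_1\cdots\alpha_r$. It suffices to treat the integers $n$ in one residue class $n_0$ modulo $Q$, where $n_0$ is co-prime to $Q$. We call a quantity {\em fixed} if it does not depend on $n$ within this class. Put
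$$R=\tfrac1Q\Z,\qquad \nu=n/Q,\qquad E=eQ\in\Z .$$
The group $R/\nu\Z$ has order $n$ and is generated by $1$. We identify it with $\Z_n$.

Let $W_{\rm out}$ be the complement of an open fibred neighbourhood of a regular fibre in $M/\Z_{n_0}$, and let $\mu_0$ be the curve in which the section meets its boundary. Define a cohomology class $\psi$ on $W_{\rm out}$ with values in $R$ by $\psi(h)=1$, by $\psi(\mu_i)=-n_0\beta_i/\alpha_i$ for $i\ge1$, and by $\psi=0$ on the $2g$ handle curves of the section. Then $\psi(\mu_0)=-n_0e$.

\begin{lemma}\label{lem:quotient}
Let $\mu$ be the curve of the form $\mu_0+jh$ with $\psi(\mu)=-ne$. Filling $W_{\rm out}$ along $\mu$ gives $M/\Z_n$, and $\psi$ modulo $\nu$ induces the homomorphism $\varphi$ of Section~\ref{sec:sfs}.
\end{lemma}

\begin{proof}
We have $j=-(n-n_0)e$, which is the sum of the integers $(n-n_0)\beta_i/\alpha_i$. The filling adds the pair $(1,j)$ to the invariants $(\alpha_i,n_0\beta_i)$, and a change of section turns these into $(\alpha_i,n\beta_i)$. On the boundary curves of the new section, $\psi$ takes the values $-n\beta_i/\alpha_i\in\nu\Z$.
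\end{proof}

If $e=0$, then $\mu=\mu_0$ and $\psi$ is a fixed class on a fixed closed manifold. Proposition~\ref{prop:piece} gives a fixed one-vertex triangulation with distinct labels in $R$. For large $n$ they are distinct modulo $\nu$, and Lemma~\ref{lem:simplicial} yields a rotational triangulation with $O(n)$ edges.

From now on let $e>0$. Then some $\alpha_i$ exceeds $1$, and we may take $Q$ so large that
\begin{equation}\label{eq:room}
E\ge2\qquad\text{and}\qquad E+4\le Q/2 .
\end{equation}
For $x\in R$ define $\site(x)\in\Z_Q$ by $x+\site(x)\nu\in\Z$. This is a fixed homomorphism. We view $\Z_n$ inside the circle $\R/n\Z$, which the points $i\nu$ divide into $Q$ open arcs $I_i=(i\nu,(i+1)\nu)$. The image of $x$ in $\Z_n$ is $x+\site(x)\nu$. Hence a fixed label stays at bounded distance from the division point given by its site.

Finally, put $K_i=\lceil i\nu\rceil$ and $\kappa_i=K_i-i\nu$. For $1\le i\le E$ the number $\kappa_i$ is fixed, lies in $(0,1)$, and has site $i$.

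\subsection{Construction of the family}

We describe some complexes by their infinite cyclic covers, which have vertices $p_i$ and $q_i$ for $i\in\Z$. All faces are taken up to the shift $i\mapsto i+1$, and labels are differences of indices. Let $A_j$ be the annulus with triangles $\langle p_0,p_1,q_{j+1}\rangle$ and $\langle p_0,q_j,q_{j+1}\rangle$. It is bounded by loops $h_p$ and $h_q$ with label $1$, and it has two {\em cross edges} from $p$ to $q$, with labels $j$ and $j+1$. We use two ways of passing between such annuli.

\begin{itemize}
\item A {\em step} from $A_j$ to $A_{j+1}$ is the tetrahedron $\langle p_0,p_1,q_{j+1},q_{j+2}\rangle$, which flips one cross edge.
\item A {\em jump} of length $d\ge2$ from $A_j$ to $A_{j+d}$ consists of the tetrahedra
$$\langle p_0,p_{-d},q_j,q_{j+1}\rangle,\quad\langle p_0,p_1,p_{-d},q_{j+1}\rangle,\quad\langle p_1,p_{-d},p_{1-d},q_{j+1}\rangle,\quad\langle p_{-d},p_0,p_1,p_{d+1}\rangle$$
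and a piece $J(d)$. The first three tetrahedra form the product of a triangle and a circle, with two of its three vertical loops identified to $h_p$. Its sides are $A_j$, $A_{j+d}$ and a one-vertex torus with labels $1,d,d+1$. The fourth tetrahedron is layered on this torus and leaves a torus with labels $d,d+1,2d+1$. We fill it with a solid torus $J(d)$ whose meridian has label zero.
\end{itemize}
The loop $h_p$ has label $1$, so it is a longitude of the solid torus formed by $J(d)$ and the fourth tetrahedron. Hence a jump is the product of a bigon and a circle.

For $0\le i<E$, {\em block $i$} leads from $A_{K_i}$ to $A_{K_{i+1}}$ by a jump of length $d_i$, a sequence of steps, and a jump of length $d_i'$. The lengths will be fixed, so this makes sense for large $n$. Each block is again a bigon times a circle. Its interior cross edges carry the integer labels in
\begin{equation}\label{eq:range}
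[\,K_i+d_i,\ K_{i+1}-d_i'+1\,],
\end{equation}
each exactly once. Apart from the interior edges of the two pieces, its other interior edges are the three loops with labels $d,d+1,2d+1$ in each jump.

In block $0$ we stellarly subdivide $h_p$ and $h_q$ by new vertices $p'$ and $q'$, whose lifts on $\langle p_0,p_1\rangle$ and $\langle q_0,q_1\rangle$ receive the index $0$. The edges created in this way, besides the halves of the two loops, are the following:
\begin{itemize}
\item in each annulus $A_j$ of the block, an edge $p'\to q$ with label $j+1$ and an edge $p\to q'$ with label $j$;
\item in each step from $A_j$ to $A_{j+1}$, an edge $p'\to q'$ with label $j+1$;
\item in each jump of length $d$, two edges $p'\to p$ with labels $-d$ and $d+1$.
\end{itemize}
So the interior cross edges of block $0$ fall into four families, according to their ends. Within each family the labels are distinct and lie in the range (\ref{eq:range}).

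We assemble $N$ from the following parts, in this order.
\begin{enumerate}
\item Block $0$, which is a solid torus.
\item A product $W_{\rm in}=\mathbb T^2\times[0,1]$, attached to the boundary of block $0$. Its outer boundary has one new vertex $v$ and three edges $h$, $\zeta$ and $\zeta+h$. Here $h$ is parallel to $h_p$, and $\zeta$ is parallel to the curve which goes from $p$ to $q$ along the cross edge with label $K_1$ and returns along the one with label $0$.
\item Blocks $1,\dots,E-1$, in which we identify $p=q=v$ and $h_p=h_q=h$. Their annuli become one-vertex tori, and each block is attached along $A_{K_i}$ to the boundary of the previous part.
\item $W_{\rm out}$, attached along $A_{K_E}$. We glue $h$ to the fibre, and the cross edge with label $K_E$ to the curve $\mu_0+jh$ on which $\psi$ takes the value $\kappa_E$. This curve exists because $\kappa_E\equiv-n_0e\pmod\Z$, and it is fixed.
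\end{enumerate}
On the cross edges of $A_{K_i}$, $1\le i\le E$, we subtract $i\nu$ from the labels, so that $K_i$ is replaced by $\kappa_i$. This changes nothing in $\Z_n$. The boundary labels of $W_{\rm in}$ now extend to a relative class with values in $R$, which is $1$ on $h$ and $\kappa_1$ on $\zeta$. The boundary labels of $W_{\rm out}$ are those of $\psi$. Thus $W_{\rm in}$ and $W_{\rm out}$ are fixed pieces.

\begin{lemma}\label{lem:assembly}
The assembled manifold is $M/\Z_n$, and its labels modulo $\nu$ represent $\varphi$.
\end{lemma}

\begin{proof}
The first three parts form a solid torus with longitude $h$, on which the original integer labels define a class with value $1$ on $h$. Its meridian is therefore the cross edge with label $K_E$ minus $K_Eh$. On this curve $\psi$ takes the value $\kappa_E-K_E=-ne$, so it is $\mu$. Since $\pi_1(W_{\rm out})$ maps onto the fundamental group of the filled manifold, the claim follows from Lemma~\ref{lem:quotient}.
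\end{proof}

\subsection{Separating the labels}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We apply Proposition~\ref{prop:piece} to $W_{\rm in}$, to $W_{\rm out}$ and to all pieces $J(d)$. The tree in $W_{\rm in}$ joins $v,p,p',q,q'$, and each of the other trees is attached to it at a single vertex. So their union is a tree, and collapsing it gives a one-vertex triangulation of $N$. We call the interior cross edges of the blocks {\em variable}. All other edges will have fixed labels. We make our choices in the following order, keeping the fixed labels of oriented edges pairwise distinct in $R$.

\medskip
{\bf Step 1.} The edges of the one-vertex tori $A_{K_i}$, $1\le i\le E$, have the labels $\pm1$, $\pm\kappa_i$ and $\pm(\kappa_i+1)$. These are distinct, because their sites are $0$ and $\pm i$ and $2E<Q$.

\medskip
{\bf Step 2.} Change the labelling by the function
$$f_0(v)=f_0(p)=0,\qquad f_0(p')=-\kappa_1,\qquad f_0(q)=E\kappa_1,\qquad f_0(q')=(E+2)\kappa_1 .$$
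The label $\kappa_1$ of $\zeta$ generates $R/\Z$. So any two vertices of $W_{\rm in}$ are joined by a path with integer label, obtained by winding suitably often around $\zeta$. Apply Proposition~\ref{prop:piece} to $W_{\rm in}$, with an integer valued function $f$ as in (c). The total change $f_1=f_0+f$ then has the same sites as $f_0$.

The edges of the inner boundary of $W_{\rm in}$ are not loops, and parallel ones have different labels because $\kappa_1\notin\Z$. By (a) and (b), for large $B$ the new labels of these edges and of the interior edges of $W_{\rm in}$ are distinct from each other and from the labels in Step~1. Next apply the proposition to $W_{\rm out}$, with $B$ larger than all fixed labels found so far.

\medskip
{\bf Step 3.} Choose $d_0,d_0',d_1,d_1',\dots,d_{E-1},d_{E-1}'$ in this order. Each is taken larger than $4(D+1)$, where $D$ is the largest absolute value of a fixed label found so far or of a difference of two values of $f_1$. A jump of length $d$ contributes the labels $\pm d$, $\pm(d+1)$ and $\pm(2d+1)$, of site $0$. In block $0$ it also contributes $\pm(x-d)$ and $\pm(x+d+1)$, where $x=f_1(p)-f_1(p')$ has site $1$. These labels are distinct and exceed $D$ in absolute value.

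\medskip
{\bf Step 4.} Apply Proposition~\ref{prop:piece} to the pieces $J(d)$ one after the other, each time with $B$ larger than all fixed labels found so far. The new labels are integers, so they have site $0$.

\medskip
There are finitely many fixed labels, and for large $n$ they remain distinct in $\Z_n$. We now locate the variable edges, oriented from $p,p'$ to $q,q'$.

By (\ref{eq:range}), the variable labels of block $i\ge1$ are distinct points of $I_i$, at distance at least $d_i-2$ from its ends. For large $n$, a fixed label can lie in $I_i$ only if its site is $i$ or $i+1$. All fixed labels of non-zero site were found before $d_1$ was chosen, and so they are closer than this to the ends.

The four families $p\to q$, $p'\to q$, $p\to q'$ and $p'\to q'$ of block $0$ have been shifted by differences of values of $f_1$ with sites $E$, $E+1$, $E+2$ and $E+3$ respectively. So they lie in the four arcs $I_E,\dots,I_{E+3}$, at distance at least $d_0-2-D>D$ from the ends, where $D$ is the constant used to choose $d_0$. By (\ref{eq:room}), none of the sites $E,\dots,E+4$ equals $0$ or $\pm1$. Fixed labels with these sites were therefore found in Steps 1 and 2, and lie within $D$ of the ends.

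Thus the variable labels are distinct and avoid the set of fixed labels, which is closed under negation. By (\ref{eq:room}) they lie in $(0,n/2)$, so they also avoid their own negatives. Lemmas~\ref{lem:simplicial} and \ref{lem:assembly} now give a rotational triangulation of $M$ with $n$ vertices.

The quotient has at most $(E+3)\nu+O(1)$ edges, so $M$ has at most $(e+3/Q)n^2+O(n)$ edges. As $Q$ can be taken arbitrarily large, the bound on the number of edges follows.
\end{proof}

\section{The topological types of cyclic triangulations}

In this section we prove Theorem~\ref{thm:main}(ii) and the two corollaries. We rely on the following two results.

\begin{enumerate}
\item For $\xi\in H^1(N;\Z_2)$, let $\|\xi\|$ be the minimum of $\sum_i\max\{0,-\chi(S_i)\}$ over all closed embedded surfaces dual to $\xi$, with components $S_i$. If $N\not\cong\R P^3$ is closed, orientable and irreducible and $\xi\neq0$, then every triangulation of $N$ has at least $1+2\|\xi\|$ tetrahedra \cite[Theorem 1]{JRST}.
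\item Let $\iota$ be a free orientation preserving involution of a closed oriented $3$-manifold, which is split by a surface $\tilde S$ into two halves $H$ and $\iota H$. Its Browder--Livesay invariant is the signature of the form $x\cdot\iota y$ on the kernel of $H_1(\tilde S;\Q)\to H_1(H;\Q)$. Suppose that $\iota$ extends to an involution of a compact oriented $4$-manifold bounded by the $3$-manifold. Then, up to sign, this invariant equals the signature of $x\cdot\iota y$ on the second homology of the $4$-manifold minus the self-intersection number of the fixed set \cite{HJ}.
\end{enumerate}

For lens spaces, the genus bound in the next proof is due to Bredon and Wood \cite{BW}. See \cite{LRS} for related uses of signature invariants.

\begin{lemma}\label{lem:bundle}
Let $N$ be a principal circle bundle with Euler number $\pm2k$, $k\ge2$, over a closed oriented surface. Then every triangulation of $N$ has at least $2k-3$ tetrahedra.
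\end{lemma}

\begin{proof}
As the Euler number is even, some class $\xi\in H^1(N;\Z_2)$ is non-zero on the fibre. Any surface dual to $\xi$ has a component $S$ which meets the fibre an odd number of times. The fibre has finite order in $H_1(N;\Z)$, so $S$ is one-sided.

The double cover of $N$ dual to $S$ is a circle bundle with Euler number $\pm k$, and its deck transformation $\iota$ is the half turn of the fibres. The preimage $\tilde S$ of $S$ is a connected orientable surface of genus $1-\chi(S)$, which splits the cover into two halves exchanged by $\iota$. The kernel in result 2 above thus has dimension $1-\chi(S)$. On the other hand, $\iota$ extends to the disc bundle, where it acts trivially on homology and fixes exactly the zero section. So the Browder--Livesay invariant is $\pm(k-1)$.

It follows that $1-\chi(S)\ge k-1$, and hence $\|\xi\|\ge k-2$. Since $N$ is irreducible and is not $\R P^3$, result 1 completes the proof.
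\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We may assume that $e\ne0$. We claim that the base orbifold has a covering by a closed oriented surface, of some degree $d\ge3$, such that $de$ is an even integer. Recall that pulling $M$ back along any such covering gives a principal circle bundle $M'$ with Euler number $de$, and an equivariant $d$-fold covering $M'\to M$ \cite{Sc}.

If the base is Euclidean or hyperbolic, it is covered by a surface of positive genus, and we pass to a further $4$-fold cover. Otherwise, as $M$ is not a lens space, the base is a sphere with cone points of orders $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Its universal cover has degree $2m$, $12$, $24$ or $60$, while $e$ is a multiple of $1/m$, $1/6$, $1/12$ or $1/30$ respectively. This proves the claim.

Let a rotational triangulation of $M$ have $n\ge5$ vertices, $n_1$ edges and $n_3$ tetrahedra. Since $\chi(M)=0$, we have $n_3=n_1-n$. The triangulation lifts to a $\Z_n$-invariant triangulation of $M'$, on which $\Z_n$ acts freely. The quotient $M'/\Z_n$ is a circle bundle with Euler number $nde$, triangulated by $dn_3/n$ tetrahedra. Lemma~\ref{lem:bundle} gives $dn_3/n\ge nd|e|-3$, and hence
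$$n_1\ \ge\ |e|\,n^2+n-3n/d\ \ge\ |e|\,n^2 .$$
Finally, $n_1\le\binom n2$ forces $|e|<1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lens}]
The homology sphere $\Sigma(\alpha_1,\dots,\alpha_r)$, $r\ge3$, has a circle action with $|e|=1/(\alpha_1\cdots\alpha_r)<1/2$. In a lens space $\operatorname L(p,q)$, $p\ge1$, every slope on the Heegaard torus other than the two meridians is the regular fibre of a circle action without fixed points. The multiplicities $\alpha_1,\alpha_2$ are its intersection numbers with the meridians, and $|e|=p/(\alpha_1\alpha_2)$. Choose a slope with $\alpha_1\alpha_2>2p$. In both cases Theorem~\ref{thm:main}(i) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
One direction is Theorem~\ref{thm:main}(i). Conversely, suppose that $e\ne0$ and that $M$ has a cyclic triangulation, whose symmetry is generated by $\rho$ of order $n\ge5$. The manifold $M$ is modelled on $\operatorname{Nil}$ or $\widetilde{\operatorname{SL}}_2(\R)$. Finite piecewise linear actions on $3$-manifolds can be smoothed \cite{La}, and every finite smooth action on a closed manifold with one of these geometries preserves a geometric structure \cite{MS}. So we may assume that $\rho$ is an isometry.

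We use the following facts from \cite{Sc}. Isometries of these two geometries preserve the orientation and the fibration by lines, and those which induce the identity on the base plane are translations along the lines. The lines descend to a Seifert fibration of $M$, which is isomorphic to the given one. The translations therefore give a circle action on $M$ with Euler number $\pm e$.

The map $\rho$ induces a map of finite order on the base sphere. It fixes every cone point, since their orders are distinct. An orientation preserving map of $\Sph^2$ of finite order with three fixed points is the identity, so $\rho^2$ belongs to the circle. If $\rho$ reversed the orientation of the base, it would also reverse the fibres, and so conjugate $\rho^2$ to $\rho^{-2}$. This would give $\rho^4=1$, contrary to $n\ge5$. Hence $\rho$ itself belongs to the circle. The triangulation is rotational, and Theorem~\ref{thm:main}(ii) gives $|e|<1/2$.
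\end{proof}

\end{document}
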